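\documentclass[letterpaper,11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathrm{E}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\tO}{\tilde{O}}

\title{Tight Bounds for Equivalence Testing and Distance Estimation\\ using Restricted Conditional Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arbitrary conditional samples allow testing the equivalence of two distributions over $\{0,1\}^n$ with about $\log n$ queries, while the pair, interval and subcube models all require $n^{\Omega(1)}$. We show that conditioning on \emph{an interval together with one extra point} closes this gap. With such queries we estimate the total variation distance up to $\pm\eps$ at a cost of $\tO((\log n)/\eps^2)$. This is nearly optimal in each parameter, and it improves the dependence on $\eps$ that was known even for arbitrary conditions. When one distribution is known, the cost drops to a near-optimal $\tO(1/\eps^2)$, improving on $\tO(1/\eps^4)$. Similar queries give a product test of cost $\tO((\log n)/\eps^2)$.

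We also settle both two-distribution problems in the pair model of Canonne, Ron and Servedio. Over a domain of size $N$, equivalence testing takes $\tilde\Theta((\log N)^{2/3}/\eps^{4/3}+(\log N)^{1/2}/\eps^2)$ queries, where the previous upper bound was $\tO((\log N)^6/\eps^{21})$, and distance estimation takes $\tilde\Theta((\log N)/\eps^2)$ queries. Conditions of size up to $N^{0.99}$ are no better than pairs.
\end{abstract}

\section{Introduction}

Distribution testing asks what can be decided about an unknown distribution from a small number of observations. One of its founding problems is \textsc{Equivalence} \cite{BFRSW00}: deciding whether two unknown distributions over $N$ elements are equal or $\eps$-far in total variation distance. With independent samples this costs $\Theta(N^{2/3}/\eps^{4/3}+N^{1/2}/\eps^2)$ \cite{CDVV14}, which is out of reach when the elements are $n$-bit strings and $N=2^n$.

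The conditional model \cite{CFGM13,CRS15} lets the algorithm choose a set and receive a sample conditioned on it. Here \textsc{Equivalence} takes $\tO((\log\log N)/\eps^5)$ queries \cite{FJOPS15}, and $\tilde\Omega(\log\log N)$ are necessary \cite{CCK24}. The harder task of estimating the distance up to $\pm\eps$ is known to be possible with $\tO((\log\log N)/\eps^2+1/\eps^7)$ queries \cite{AFL25}, or with $\tO(1/\eps^4)$ queries if one of the distributions is known \cite{Nar21}. However, an oracle for arbitrary sets is a very strong assumption. Much of the literature therefore concerns three restricted families of conditions.

In the \emph{interval model} \cite{CRS15} the domain is ordered and the conditions are intervals. Adar, Fischer and Levi \cite{AFL24}, whose work is our starting point, test \textsc{Equivalence} in this model with $\tO((\log N)/\eps^2)$ queries, nearly matching the $\Omega(\log N/\log\log N)$ bound of \cite{CRS15}.

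In the \emph{subcube model} \cite{BC18} the elements are strings, and each coordinate is restricted separately. For binary strings, \cite{AFL24} gives $\tO(n/\eps^2)$-query tests for \textsc{Equivalence} and for \textsc{Product}, the property of having independent coordinates. The respective lower bounds are $\Omega(n^{3/4}/\eps+\sqrt n/\eps^2)$ (by \cite{CDKS17}, see \cite{AFL25}) and $\Omega(\sqrt n/\eps^2)$ \cite{AFL24}. Distances can be estimated in this model at polynomial cost \cite{KMP,Ada25}.

In the \emph{pair model} \cite{CRS15} the conditions have two elements. Testing against a known distribution takes $\tilde\Theta(\sqrt{\log N}/\eps^2)$ queries \cite{CRS15,Nar21}. For \textsc{Equivalence}, the best upper bound that we know of is still the original $\tO((\log N)^6/\eps^{21})$ \cite{CRS15}.

Each of these models is exponentially weaker than the unrestricted one. Is this loss the price of using simple conditions?

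Our first main result is that it is not. A \emph{pointed interval} is a set $\{x\}\cup I$, where $I$ is an interval. This is a common generalization of pairs and intervals. In the sorted database that motivates \cite{AFL24}, it is the selection ``the key equals $x$ or lies between $a$ and $b$''. With these conditions we estimate distances using $\tO((\log\log N)/\eps^2)$ queries. For fixed $\eps$, no family of conditions does substantially better. Applying such selections to groups of coordinates, we also test \textsc{Product} with $\tO((\log n)/\eps^2)$ queries.

Our second main result determines what pairs can do alone. For both \textsc{Equivalence} and distance estimation, the pair model over $N$ elements has the same complexity as the sampling model over $\log N$ elements, up to lower-order factors.

The main tool is an exact coin. For a given element $x$, we construct an experiment whose two possible answers have odds exactly $\mu(x):\tau(x)$, without learning either mass. The experiment may decline to answer. It works with any random partition of the domain, and it answers often if the cells of the partition weigh about as much as $x$. We show how to locate a cell of such a partition into intervals with about $\log\log N$ queries.

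Comparing an element with a set of similar mass is an idea from \cite{CRS15,FJOPS15}, developed further in \cite{AFL25}. The balance identity behind our coin is of the same kind as Bennett's acceptance ratio \cite{Ben76}. We combine the coin with multilevel Monte Carlo estimation \cite{Gil08} and, like \cite{AFL24}, with Levin's work balance method \cite{Lev85}.

We do not address the question of \cite{AFL24} about sublinear tests with plain subcube queries. We also leave open whether the factors $\log\log N$ and $1/\eps^2$ in our first result must multiply, and whether unions of two subcubes are as useful as pointed intervals.

\section{Organization of the paper}

Section~\ref{sec:results} states the results, and Section~\ref{sec:prelims} fixes the models and notation. Section~\ref{sec:main} introduces the coin and proves the pointed interval bound. Sections~\ref{sec:pair} and~\ref{sec:lower} contain the upper and lower bounds for pairs. Sections~\ref{sec:alphabets} and~\ref{sec:product} derive the tests for general alphabets and for \textsc{Product}. The appendix lists the steps of the two main algorithms.

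\section{Our results}\label{sec:results}

All algorithms succeed with probability at least $2/3$. We assume that $\eps$ is below a sufficiently small constant. The notations $\tO(f)$, $\tilde\Omega(f)$ and $\tilde\Theta(f)$ hide powers of $\log f$.

\begin{theorem}\label{th:main}
Given pointed interval access to distributions $\mu,\tau$ over $[N]$, we can estimate $\dtv(\mu,\tau)$ up to $\pm\eps$ using $\tO((\log\log N)/\eps^2)$ queries to $\mu$ and $O(\eps^{-2}\log^4(1/\eps))$ queries to $\tau$.
\end{theorem}

In particular this gives a test for \textsc{Equivalence}. Even with arbitrary conditions, such a test requires $\tilde\Omega(\log\log N)$ queries \cite{CCK24}. It also requires $\Omega(1/\eps^2)$ queries, since conditioning is useless on a support of size two.

If $\mu$ is known, then the algorithm can answer the queries to $\mu$ by itself. This determines the complexity of tolerant identity testing in the unrestricted conditional model, improving on \cite{Nar21}.

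\begin{corollary}
Estimating the distance from a known distribution up to $\pm\eps$ takes $\tilde\Theta(1/\eps^2)$ conditional queries in the worst case, and pointed intervals suffice.
\end{corollary}

For the pair model we obtain matching bounds in both parameters simultaneously.

\begin{theorem}\label{th:pair}
Given pair access to two distributions over $[N]$:
\begin{enumerate}
\item testing \textsc{Equivalence} takes $\tilde\Theta\big((\log N)^{2/3}/\eps^{4/3}+(\log N)^{1/2}/\eps^2\big)$ queries;
\item estimating their distance up to $\pm\eps$ takes $\tilde\Theta\big((\log N)/\eps^2\big)$ queries.
\end{enumerate}
Both lower bounds hold even if all conditions of size at most $N^{0.99}$ are allowed.
\end{theorem}

In the subcube model over alphabets of size $m$, the bounds $\tO(n^5(\log\log m)/\eps^5)$ of \cite{BC18} and $\tO(n(\log m)/\eps^2)$ of \cite{AFL24} are incomparable. We improve on both, using the oracles of \cite{AFL24}.

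\begin{theorem}\label{th:alphabets}
Let $\mu,\tau$ be distributions over $\prod_{i=1}^n\Omega_i$, where $|\Omega_i|\le m$. We can test \textsc{Equivalence} using $\tO(n(\log\log m)/\eps^2)$ prefix queries to $\tau$ and marginal prefix queries to $\mu$.
\end{theorem}

The last result uses pointed intervals over groups of coordinates (Definition~\ref{def:range}). Its cost is exponentially below the subcube lower bound of \cite{AFL24}.

\begin{theorem}\label{th:product}
We can test a distribution over $\prod_{i=1}^n\Omega_i$ for \textsc{Product} using $\tO((\log\log N)/\eps^2)$ pointed range queries, where $N=\prod_i|\Omega_i|$. Over $\{0,1\}^n$ this is $\tO((\log n)/\eps^2)$.
\end{theorem}

\section{Preliminaries}\label{sec:prelims}

We write $[N]=\{1,\ldots,N\}$, and intervals are always sets of integers. A \emph{query} to $\mu$ with condition $A$ returns an independent sample from $\mu$ conditioned on $A$, or an error symbol if $\mu(A)=0$. Every oracle below also supplies unconditional samples, and these count as queries.

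\begin{definition}[Pair and pointed interval access]
The \emph{pair oracle} accepts conditions $\{x,y\}$. The \emph{pointed interval oracle} accepts conditions $\{x\}\cup I$, where $I\subseteq[N]$ is a possibly empty interval.
\end{definition}

\begin{definition}[Prefix access \cite{AFL24}]
Over $\prod_i\Omega_i$, the \emph{prefix oracle} accepts a condition that fixes the first $i-1$ coordinates and restricts the $i$th coordinate to a subset of $\Omega_i$. The \emph{marginal prefix oracle} accepts the same conditions and returns only the $i$th coordinate.
\end{definition}

\begin{definition}[Pointed range access]\label{def:range}
Over $\prod_i\Omega_i$, the \emph{pointed range oracle} receives a set $T\subseteq[n]$ and restricts $x_T$ to a pointed interval in the lexicographic order. The remaining coordinates are either all free or all fixed to given values.
\end{definition}

\begin{definition}[Distances and tests]
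We use $\dtv(\mu,\tau)=\frac12\sum_x|\mu(x)-\tau(x)|$ and $h^2(\mu,\tau)=1-\sum_x\sqrt{\mu(x)\tau(x)}$. A test for \textsc{Equivalence} distinguishes $\mu=\tau$ from $\dtv(\mu,\tau)>\eps$. A test for \textsc{Product} distinguishes product distributions from those at distance more than $\eps$ from every product distribution.
\end{definition}

Recall that $\dtv^2\le1-(1-h^2)^2\le2h^2$. For a pair $\mu,\tau$ we write
\[
\sigma=\frac{\mu+\tau}2,\qquad \delta=\frac{\mu-\tau}{\mu+\tau},\qquad \nu=\min\{\mu,\tau\},\qquad c(x)=\sum_{y:\ \mu(y)\le\mu(x)}\nu(y).
\]
To draw a \emph{labeled sample}, choose a uniform label $s\in\{+1,-1\}$, and draw $x$ from $\mu$ if $s=+1$ and from $\tau$ otherwise. Then $x\sim\sigma$ and $\E[s\mid x]=\delta(x)$.

\begin{observation}\label{obs:quantile}
If $g$ is non-negative and non-increasing, then $\sum_x\nu(x)g(c(x))\le\int_0^1g(u)\,du$.
\end{observation}
\begin{proof}
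List the elements by increasing $\mu$. Then $c(x)$ is at least the running sum of $\nu$ up to and including $x$, so the sum is at most a lower Riemann sum of $g$.
\end{proof}

We use the following form of the work balance method.

\begin{lemma}[After \cite{Lev85}]\label{lem:levin}
Suppose that we can draw random objects $\omega$, and for each of them obtain independent values in $[-1,1]$ with mean $\Delta(\omega)$. For $\rho\le1/2$, we can distinguish $\Delta\equiv0$ from $\E[\Delta^2]\ge\rho$ with error probability $1/20$, using a fixed schedule of $O(\rho^{-1}\log^3(1/\rho))$ objects and values.
\end{lemma}
\begin{proof}
Let $J=\lceil\log_2(2/\rho)\rceil$. For each $j\in[J]$ draw $\lceil16J/(2^j\rho)\rceil$ objects, and average $O(2^jJ)$ values for each. Reject if some average exceeds $2^{-j/2}/2$ in absolute value. By Hoeffding's inequality, with probability $0.99$ every average is within $2^{-j/2}/2$ of its mean. This gives completeness.

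We have $\E[\Delta^2]\le\rho/2+\sum_{j=1}^J2^{1-j}\Pr[\Delta^2>2^{-j}]$. So if $\E[\Delta^2]\ge\rho$, then $\Pr[\Delta^2>2^{-j}]\ge2^j\rho/(4J)$ for some $j$. At that level we draw such an object with probability at least $1-e^{-4}$.
\end{proof}

\section{Distance estimation using pointed intervals}\label{sec:main}

\begin{definition}[Label coin]
Let $\mu(x)>0$. A \emph{label coin for $x$ with rate $w(x)$} is an experiment that outputs $\bot$ with probability $1-w(x)$, and otherwise outputs $+1$ or $-1$ with odds $\mu(x):\tau(x)$.
\end{definition}

Whenever $x$ is fixed, we write $\mu'(Y)=\mu(Y\setminus\{x\})$ and $\tau'(Y)=\tau(Y\setminus\{x\})$.

\begin{definition}[Coin of a partition]\label{def:coin}
Let $\mathcal P$ be a random partition of $[N]$, whose law may depend on $x$ and $\mu$. A toss of its coin goes as follows.
\begin{enumerate}
\item Draw a labeled sample $(y,s)$. If $y=x$, output $s$.
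\item Otherwise let $Y$ be the cell of $y$ in a fresh copy of $\mathcal P$, and query each of $\mu,\tau$ on $\{x\}\cup Y$.
\item Output $s$ if the distribution that produced $y$ returns $x$ and the other one returns an element of $Y\setminus\{x\}$. In every other case output $\bot$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:coin}
The coin of $\mathcal P$ is a label coin with rate
\[
w(x)=\sigma(x)\Big(1+\E\sum_{Y\in\mathcal P}G(Y)\Big),\qquad G(Y)=\frac{\mu'(Y)}{\mu(x)+\mu'(Y)}\cdot\frac{\tau'(Y)}{\tau(x)+\tau'(Y)},
\]
where $0/0=0$. Given $\mathcal P$ and a cell $Y$, the probability that $y\in Y\setminus\{x\}$ and the output is not $\bot$ is at most $\sigma(x)$.
\end{lemma}
\begin{proof}
The first step outputs $+1$ with probability $\mu(x)/2$ and $-1$ with probability $\tau(x)/2$. Given $\mathcal P$, the probability of obtaining $+1$ through the cell $Y$ is
\[
\frac{\mu'(Y)}2\cdot\frac{\mu(x)}{\mu(x)+\mu'(Y)}\cdot\frac{\tau'(Y)}{\tau(x)+\tau'(Y)}=\frac{\mu(x)}2G(Y).
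\]
In the same way, the probability of obtaining $-1$ through $Y$ is $\tau(x)G(Y)/2$. Both claims follow, as $G(Y)\le1$.
\end{proof}

So the odds are correct for every partition, and only the rate depends on our choice. The next lemma, proved in Subsection~\ref{sub:multi}, says which rates are good enough.

\begin{lemma}\label{lem:multi}
Let $\Lambda\ge1$. Suppose that we have label coins whose rates satisfy
\begin{equation}\label{eq:rates}
\sum_{x:\ \mu(x)>0}\nu(x)\min\Big\{1,\frac1{Tw(x)}\Big\}\le\frac\Lambda T\qquad\text{for all }1\le T\le\frac{256\Lambda}{\eps^2}.
\end{equation}
Then we can estimate $\dtv(\mu,\tau)$ up to $\pm\eps$, with probability $0.9$, using $O(\Lambda\eps^{-2}\log^2(\Lambda/\eps))$ tosses. The coins belong to independent samples from $\mu$, and the number of tosses of each is fixed in advance.
\end{lemma}

\begin{definition}[Sample partition]
Let $r\ge3$ be an integer. Draw independent samples from $\mu$ until $x$ has appeared $r$ times. The \emph{cuts} are $0$, $N$, and all the drawn elements other than $x$. The partition $\mathcal P_r$ consists of the intervals $(a,b]$ between consecutive cuts.
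\end{definition}

The following two lemmas are proved in Subsections~\ref{sub:rate} and~\ref{sub:impl}. The second one is needed because generating all of $\mathcal P_r$ takes about $r/\mu(x)$ samples.

\begin{lemma}\label{lem:rate}
The coin of $\mathcal P_r$ has rate $w(x)\ge c(x)/(108r)$.
\end{lemma}

\begin{lemma}\label{lem:impl}
Let $\ell=\max\{4,\lceil\log_2N\rceil\}$. A toss of the coin of $\mathcal P_r$ can be simulated using $O((r+\log\log\ell)\log\ell)$ pointed interval queries to $\mu$ and at most two to $\tau$. The total variation error $\beta(x)$ of the simulation satisfies $\E_{x\sim\mu}[\beta(x)]=O(e^{-r/4})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $r=\lceil C\log(1/\eps)\rceil$ for a large constant $C$. By Lemma~\ref{lem:rate} and Observation~\ref{obs:quantile}, the left side of \eqref{eq:rates} is at most
\[
\int_0^1\min\Big\{1,\frac{108r}{Tu}\Big\}\,du\le\frac{108r(1+\ln T)}T.
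\]
Hence \eqref{eq:rates} holds with $\Lambda=O(r\log(r/\eps))$, and Lemma~\ref{lem:multi} uses $O(\eps^{-2}\log^4(1/\eps))$ tosses. Simulate each toss by Lemma~\ref{lem:impl}. Since the schedule is fixed and the elements are drawn from $\mu$, each toss adds $O(e^{-r/4})$ to the failure probability. For large $C$ the total addition is below $0.1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rate}}\label{sub:rate}

For $D\subseteq[N-1]$, looking only at the draws in $D\cup\{x\}$ gives
\begin{equation}\label{eq:cuts}
\Pr[D\text{ has no cut}]=\Big(\frac{\mu(x)}{\mu(x)+\mu'(D)}\Big)^r,\qquad \E[\text{number of cuts in }D]\le\frac{r\mu'(D)}{\mu(x)}.
\end{equation}
Let $A=\{y\ne x:\mu(y)\le\mu(x)\}$. Call a cell $Y$ \emph{useful} if $\mu'(Y)\ge\mu(x)/(8r)$ and $\nu(Y\cap A)\le3\mu(x)$. Since $\tau'(Y)\ge\nu(Y\cap A)$, a useful cell satisfies
\begin{equation}\label{eq:useful}
\sigma(x)G(Y)\ge\frac{\sigma(x)}{8r+1}\cdot\frac{\nu(Y\cap A)}{\tau(x)+3\mu(x)}\ge\frac{\nu(Y\cap A)}{54r}.
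\end{equation}

Fix $y\in A$ with $\mu'([y,N])\ge\mu(x)/(8r)$, and let $(a,b]$ be its cell. We show that this cell is useful with probability at least $1/2$.

Let $z$ be minimal with $\mu'([y,z])\ge\mu(x)/(8r)$. By \eqref{eq:cuts}, the interval $[y,z)$ has a cut with probability at most $1/8$. If it has none, then the cell contains $[y,z]$, and the first requirement holds.

If $\mu'((a,y))>\mu(x)$, then the shortest interval ending at $y-1$ with $\mu'$-mass above $\mu(x)$ has no cut. This has probability at most $2^{-r}\le1/8$. The same bound applies to the event $\mu'([y,b))>\mu(x)$. If neither occurs, then the second requirement holds, because $b$ contributes at most $\mu(x)$ to $\nu(Y\cap A)$.

The elements of $A$ that we excluded lie in a suffix of $\mu'$-mass less than $\mu(x)$. Summing \eqref{eq:useful} over the useful cells and using Lemma~\ref{lem:coin},
\[
w(x)\ge\sigma(x)+\frac{c(x)-\nu(x)-\mu(x)}{108r}\ge\frac{c(x)}{108r},
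\]
where the last step uses $\nu(x)+\mu(x)\le2\sigma(x)$.\qed

\subsection{Proof of Lemma~\ref{lem:impl}}\label{sub:impl}

Pad the domain with elements of mass zero so that $N=2^\ell$. Our task is to generate the cell of a given $y\ne x$.

\paragraph{The descent.}
Start with endpoints $a<y\le b$, and repeatedly query $\mu$ on $\{x\}\cup(a,b)$. On an answer $z\ne x$, set $a\gets z$ if $z<y$, and $b\gets z$ otherwise. When $x$ has been returned $r$ times, output $(a,b]$.

We couple the descent with the sequence of samples that defines $\mathcal P_r$, by answering each query with the next sample that satisfies its condition. Under this coupling, a descent that starts from $a_0,b_0$ outputs exactly the cell of $y$, provided that
\begin{equation}\label{eq:start}
\big(a_0=0\text{ or }(a_0,y)\text{ has a cut}\big)\quad\text{and}\quad\big(b_0=N\text{ or }[y,b_0)\text{ has a cut}\big).
\end{equation}
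Starting from $0,N$ may take $\Omega(\ell)$ queries, so we first find closer endpoints.

\paragraph{The starting endpoints.}
Let $B_j$ be the dyadic block of size $2^j$ that contains $y$. Define $I_0=\emptyset$ and $I_{j+1}=B_j\cap[y,N]$ for $0\le j\le\ell$. These intervals are nested, and each difference $I_j\setminus I_{j-1}$ is empty or a dyadic block.

To classify an interval $I$, query $\mu$ on $\{x\}\cup I$ for $O(r+\log\log\ell)$ times. Call $I$ \emph{light} if most answers are $x$, and \emph{heavy} otherwise. The classification is \emph{wrong} if a light interval has $\mu'(I)>2\mu(x)$ or a heavy one has $\mu'(I)<\mu(x)/2$. This has probability at most $2^{-r}/\log_2\ell$.

Run a binary search, treating $I_0$ as light and $I_{\ell+1}$ as heavy. It finds $j$ with $I_{j-1}$ light and $I_j$ heavy. Set $b_0=\min\{N,1+\max I_j\}$. Run the same search on the intervals $B_j\cap[1,y)$ for $0\le j\le\ell$, treating the first as light and the last as heavy. Let $(a_0,y)$ be the heavy interval that it finds.

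If no classification is wrong, then each side either reaches the end of the domain or has $\mu'$-mass at least $\mu(x)/2$. By \eqref{eq:cuts}, condition \eqref{eq:start} then fails with probability at most $2(2/3)^r$.

\paragraph{The length of the descent.}
Let $M=(\ell+1)2^r$ and $P=r+2\lceil\log_2(4M+8)\rceil$. We allow the descent $16P=O(r+\log\ell)$ queries. If it does not finish, the simulated toss outputs $\bot$. This gives the stated query bound.

Call $y$ \emph{bad} if there is a dyadic block $D=[d_1,d_2]$ with $\mu(D)>M\mu(x)$ such that
\[
y\le d_1\text{ and }\mu'([y,d_1))\le2\mu(x),\qquad\text{or}\qquad y>d_2\text{ and }\mu'((d_2,y))\le2\mu(x).
\]
Suppose that $y$ is not bad and no classification is wrong. Then each of the two sides $(a,y)$ and $[y,b)$ starts with $\mu'$-mass at most $(M+2)\mu(x)$.

When the two sides together weigh at most $\mu(x)$, a query returns $x$ with probability at least $1/2$. Otherwise the heavier side weighs more than $\mu(x)/2$, and it receives the answer with probability at least $1/4$. Given that it does, its mass is at least halved with probability at least $1/2$. Thus every query, with conditional probability at least $1/8$, either returns $x$ or halves a side of mass above $\mu(x)/2$.

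Each side admits at most $\log_2(4M+8)$ such halvings, so the descent ends by the $P$th event of this kind. By Chernoff's bound, it exceeds its allowance with probability at most $e^{-P/4}\le e^{-r/4}$.

\paragraph{The bad elements.}
The bad elements may have large total mass, but they meet few cells. At most $(\ell+1)/(M\mu(x))$ dyadic blocks have mass above $M\mu(x)$. The elements that one block makes bad form at most two intervals. Each of these has $\mu'$-mass at most $2\mu(x)$ once its last element is removed, so by \eqref{eq:cuts} it meets at most $1+2r$ cells in expectation. By the last part of Lemma~\ref{lem:coin},
\[
\Pr[y\ne x\text{ is bad and the exact coin does not output }\bot]\le2(1+2r)2^{-r}\frac{\sigma(x)}{\mu(x)}.
\]

Couple the exact and the simulated toss, using the same labeled sample and, when the cells agree, the same two final answers. The outputs can differ only in four cases: a classification is wrong, \eqref{eq:start} fails, the descent is stopped although $y$ is not bad, or the displayed event occurs. Hence
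\[
\beta(x)\le O(2^{-r})+2(2/3)^r+e^{-r/4}+2(1+2r)2^{-r}\sigma(x)/\mu(x).
\]
Since $\E_{x\sim\mu}[\sigma(x)/\mu(x)]\le1$, the lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem:multi}}\label{sub:multi}

Let $p(x)=\tau(x)/(\mu(x)+\tau(x))$ and $\varphi(p)=\min\{1,p/(1-p)\}$, with $\varphi(1)=1$. The function $\varphi$ is $4$-Lipschitz, and
\[
\E_{x\sim\mu}[\varphi(p(x))]=\sum_x\nu(x)=1-\dtv(\mu,\tau).
\]
Toss the coin of $x$ for $T$ times, and let $k$ be the number of outputs other than $\bot$. Let $\hat p_T$ be the fraction of $-1$ among them, or $0$ if $k=0$. Given $k$, the mean squared error of $\hat p_T$ is $p(1-p)/k$ for $k\ge1$ and $p^2$ for $k=0$. Both are at most $p\min\{1,2/(k+1)\}$. Since $k$ is binomial, $\E[1/(k+1)]\le1/(Tw(x))$. Using $\mu(x)p(x)\le\nu(x)$ and \eqref{eq:rates}, we get for $x\sim\mu$ that
\begin{equation}\label{eq:mse}
\E\big[(\varphi(\hat p_T)-\varphi(p(x)))^2\big]\le32\Lambda/T.
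\end{equation}

Let $J$ be minimal with $2^J\ge128\Lambda/\eps^2$. Define $D_0=\varphi(\hat p_1)$, and $D_j=\varphi(\hat p_{2^j})-\varphi(\hat p_{2^{j-1}})$ for $j\in[J]$, where both terms use the same $x\sim\mu$. By \eqref{eq:mse}, the telescoping sum $\sum_j\E[D_j]$ is within $\eps/2$ of $1-\dtv(\mu,\tau)$, and $\E[D_j^2]\le192\Lambda/2^j$.

Estimate each $\E[D_j]$ by the average of $\lceil8000(J+1)\Lambda/(2^j\eps^2)\rceil$ independent copies. The sum of the averages has variance at most $\eps^2/40$, so it is within $\eps/2$ of its mean with probability at least $0.9$. The number of tosses is $O(J^2\Lambda/\eps^2)$.\qed

\section{Upper bounds for pair queries}\label{sec:pair}

\subsection{Distance estimation}

We use the coin of the partition into singletons, which costs one sample and two pair queries. Let $L=\lceil\log_2(512N/\eps^2)\rceil$ and $\Lambda=216L$. We verify \eqref{eq:rates}.

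The elements with $\mu(x)\le2^{-L}$ contribute at most $\eps^2/512\le\Lambda/(2T)$. Split the other elements with $\nu(x)>0$ into the classes
\[
K_{a,b}=\{x:\mu(x)\in(2^{-a},2^{1-a}],\ \tau(x)\in(2^{-b},2^{1-b}]\},\qquad a\in[L],\ b\ge1.
\]
For distinct $x,y\in K_{a,b}$ we have $G(\{y\})\ge1/9$, so $w(x)\ge\sigma(x)|K_{a,b}|/9$. Also $\nu(x)/\sigma(x)\le4\cdot2^{-|a-b|}$. Therefore $\sum_{x\in K_{a,b}}\nu(x)/w(x)\le36\cdot2^{-|a-b|}$, and the sum over all classes is at most $108L=\Lambda/2$.

Lemma~\ref{lem:multi} now gives an estimator with $O(L\eps^{-2}\log^2(L/\eps))$ queries. This is the upper bound in the second part of Theorem~\ref{th:pair}.

\subsection{\textsc{Equivalence}}\label{sub:paireq}

For a sublinear dependence on $\log N$, we cluster labeled samples by their mass without looking at the labels. If $\delta$ is nearly constant on each cluster, then the labels in a cluster are positively correlated. If it is not, pair queries inside the clusters reveal this. For a large constant $C$, set
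\[
L=\Big\lceil\log_2\frac{2N}\eps\Big\rceil,\quad \gamma=\frac{\eps}{16\lceil\log_2(8/\eps)\rceil},\quad m=C\Big(\frac{L^{2/3}}{\gamma^{4/3}}+\frac{L^{1/2}}{\gamma^2}\Big),\quad R=\sqrt{\min\{m,L\}}.
\]
Draw $\mathrm{Poisson}(m)$ labeled samples $(x_i,s_i)$, and accept in the unlikely event that more than $2m$ are called for. All later conditions consist of sampled elements. An error symbol therefore proves that $\mu\ne\tau$, and we reject if we see one.

\paragraph{Clustering.}
To compare distinct elements $x,y$, estimate $\mu(x)/(\mu(x)+\mu(y))$ up to $\pm0.06$ using $O(\log m)$ pair queries. Declare them \emph{close} if the estimate is in $[0.27,0.73]$, and otherwise declare which is heavier. Equal elements are always close. With probability $0.99$ all our estimates are accurate, and we assume that they are. Then close elements have masses within a factor of $4$, and an element declared heavier is more than twice as heavy.

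Maintain a list of \emph{centers} sorted by mass, and process each sample by a binary search in this list. If the sample is found to be close to a center, it joins that center's cluster. Otherwise it has been compared with its neighbors in the list, and it is inserted as a new center. Consecutive centers thus differ in mass by a factor greater than $2$.

Keep the clusters of the $L+2$ heaviest centers, and discard those that consist of a single sample. Every non-center sample with $\mu(x_i)>2^{-L}$ is kept, since its center has mass above $2^{-L-2}$. The number of kept clusters is at most $\min\{L+2,m\}\le3R^2$.

Write $\delta_i=\delta(x_i)$, and let $\bar\delta_B$ be its average over a cluster $B$. Summing over the kept clusters, define
\[
\mathcal E=\sum_B\sum_{i\in B}\delta_i^2,\qquad V=\sum_BV_B,\qquad V_B=\sum_{i\in B}(\delta_i-\bar\delta_B)^2.
\]

\begin{lemma}\label{lem:energy}
If $\dtv(\mu,\tau)>\eps$, then $\mathcal E\ge CR/6$, except on an event of probability $O(1/C)$.
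\end{lemma}
\begin{proof}
The sum of $\sigma(x)\delta(x)=(\mu(x)-\tau(x))/2$ over the elements with $\delta(x)>0$ exceeds $\eps/2$. Those with $\mu(x)\le2^{-L}$ contribute at most $\eps/4$, and those with $\delta(x)\le\eps/8$ contribute at most $\eps/8$. So for some power of two $\eta$, the set
\[
H=\{x:\mu(x)>2^{-L},\ \eta<\delta(x)\le2\eta\}
\]
satisfies $\eta\sigma(H)\ge\gamma$. In particular $\eta\ge\gamma$.

For $a\in[L]$, let $X_a$ count the samples in $H$ with $\mu(x_i)\in(2^{-a},2^{1-a}]$. At most one of them is a center. Hence $\mathcal E\ge\eta^2X$, where $X=\sum_a(X_a-1)_+$.

The $X_a$ are independent Poisson variables. If $X_a$ has mean $\lambda$, then $(X_a-1)_+$ has mean $g(\lambda)=\lambda-1+e^{-\lambda}$. By the Poisson Poincar\'e inequality, $\Var f(X_a)\le\lambda\E[(f(X_a+1)-f(X_a))^2]$, its variance is at most $\lambda(1-e^{-\lambda})\le2g(\lambda)$. The function $g$ is convex and is at least $\min\{\lambda,\lambda^2\}/3$, so
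\[
\eta^2\E[X]\ge\eta^2L\,g\Big(\frac{m\sigma(H)}L\Big)\ge\frac13\min\Big\{m\gamma^2,\frac{m^2\gamma^2}L\Big\}\ge\frac C3\min\{\sqrt L,\sqrt m\}=\frac{CR}3.
\]
In particular $\E[X]\ge C/3$. As $\Var X\le2\E[X]$, Chebyshev's inequality gives $X\ge\E[X]/2$ with probability at least $1-24/C$.
\end{proof}

\paragraph{The label test.}
We use a variant of the statistic of \cite{CDVV14}. Summing over the kept clusters and over ordered pairs, let
\[
Z=\sum_B\frac1{|B|-1}\sum_{i\ne j\in B}s_is_j.
\]
Reject if $Z>CR/24$.

\begin{lemma}\label{lem:Z}
Given the elements $x_i$ and the clustering, $\E[Z]\ge\mathcal E-2V$ and $\Var Z\le4\mathcal E+12R^2$. If $\mu=\tau$, then $\E[Z]=\mathcal E=0$.
\end{lemma}
\begin{proof}
The clustering ignores the labels, so they are conditionally independent with means $\delta_i$. For a cluster $B$ of size $b\ge2$ we have $\sum_{i\ne j}\delta_i\delta_j=(b-1)\sum_i\delta_i^2-bV_B$. This gives the claims about the mean.

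With $\xi_i=s_i-\delta_i$, the term of $B$ deviates from its mean by
\[
\frac2{b-1}\sum_i\xi_i\sum_{j\ne i}\delta_j+\frac2{b-1}\sum_{i<j}\xi_i\xi_j.
\]
The variables $\xi_i$ and $\xi_i\xi_j$ are uncorrelated and have variance at most $1$. By Cauchy--Schwarz, the variance of this expression is at most $4\sum_{i\in B}\delta_i^2+4$. Sum over the clusters.
\end{proof}

\paragraph{The ratio test.}
For a kept non-center sample $x=x_i$ with center $y$, let
\[
\Delta_i=\frac{\mu(x)}{\mu(x)+\mu(y)}-\frac{\tau(x)}{\tau(x)+\tau(y)}.
\]
One pair query to each distribution gives a value in $[-1,1]$ with this mean. If $x=y$ we use the value $0$. If $\tau(x)+\tau(y)=0$ we define $\Delta_i=0$; querying such a pair causes rejection anyway. Apply Lemma~\ref{lem:levin} to a uniformly random such $i$ with $\rho=1/(200m)$, and reject if it rejects. This step is skipped if no cluster was kept.

\begin{lemma}\label{lem:ratio}
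$\sum_i\Delta_i^2\ge V/100$.
\end{lemma}
\begin{proof}
Let $u=\mu(x)+\mu(y)$ and $v=\tau(x)+\tau(y)$. If $v=0$, then $\delta(x)=\delta(y)$. Otherwise, since $\mu(x),\mu(y)\ge u/5$,
\[
|\delta(x)-\delta(y)|=\frac{2uv|\Delta_i|}{(\mu(x)+\tau(x))(\mu(y)+\tau(y))}\le\frac{2uv|\Delta_i|}{\mu(x)\tau(y)+\mu(y)\tau(x)}\le10|\Delta_i|.
\]
Finally, $V_B$ is at most the sum of the squared deviations from the value of $\delta$ at the center.
\end{proof}

We accept if neither test rejects. If $\mu=\tau$, then the label test rejects with probability $O(1/C^2)$ by Lemma~\ref{lem:Z}, and the ratio test rejects with probability at most $1/20$.

Now let $\dtv(\mu,\tau)>\eps$, and assume the conclusion of Lemma~\ref{lem:energy}. If $V\le\mathcal E/4$, then $\E[Z]\ge\mathcal E/2$ and the threshold is at most $\mathcal E/4$. The label test then fails to reject with probability at most $16(4\mathcal E+12R^2)/\mathcal E^2=O(1/C)$. If $V>\mathcal E/4\ge1$, then the average of $\Delta_i^2$ is at least $1/(200m)$ by Lemma~\ref{lem:ratio}, and the ratio test rejects with probability at least $19/20$.

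The total cost is $O(m\log^3m)$. This proves the upper bound in the first part of Theorem~\ref{th:pair}.

\section{Lower bounds for pair queries}\label{sec:lower}

We reduce from the following bounds for unconditional samples.

\begin{lemma}[\cite{CDVV14,CJKL22}]\label{lem:samples}
For sufficiently large $t$, testing \textsc{Equivalence} over $[t]$ requires $\Omega(t^{2/3}/\eps^{4/3}+t^{1/2}/\eps^2)$ samples. Estimating the distance between two distributions over $[t]$ up to $\pm\eps$ requires $\tilde\Omega(t/\eps^2)$ samples.
\end{lemma}

The reduction uses geometrically growing buckets, as in the identity lower bound of \cite{CRS15}. We place them at random in order to handle large conditions.

\begin{lemma}\label{lem:reduction}
Consider an algorithm that makes $q$ queries, each either unconditional or with a condition of size at most $N^{0.99}$. Let $B=\lceil400q^2\log_2N\rceil$, and let $t\ge1$ satisfy $B^{t+1}\le N^{0.01}$. For distributions $p_1,p_2$ over $[t]$, there is a random pair $\mu_1,\mu_2$ over $[N]$ with $\dtv(\mu_1,\mu_2)=\dtv(p_1,p_2)/2$, on which the algorithm can be simulated up to error $0.01$ using $q$ samples from $p_1,p_2$.
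\end{lemma}
\begin{proof}
Take disjoint buckets of sizes $B,B^2,\ldots,B^t$, and map their union into $[N]$ by a uniformly random injection. Let $\bar p_i$ be the average of $p_i$ and the uniform distribution over $[t]$. The distribution $\mu_i$ gives mass $\bar p_i(j)/B^j$ to each element of bucket $j$. The distance is as claimed.

The simulator chooses the injection itself, and answers an unconditional query exactly using at most one sample. Call an element \emph{seen} if it was returned earlier. On a condition $A$, the simulator finds the first bucket that has a seen element in $A$, and returns a uniformly random seen element of $A$ from that bucket. If $A$ has no seen element, it returns the error symbol.

Given the simulated transcript, the unseen part of the support is placed uniformly among the unseen elements. The support has size at most $2B^t$. So the probability that some condition contains an unseen support element is at most $qN^{0.99}\cdot2B^t/N\le2q/B$.

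Suppose that $A$ contains no such element, and let $j$ be its first bucket. Each element of that bucket has mass at least $B^{-j}/(2t)$, and $A$ has at most $q$ elements from later buckets, each of mass at most $B^{-j-1}$. The true and simulated answers are thus within distance $2tq/B$. The total error is at most $(2q+2tq^2)/B\le0.01$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:pair}]
We may assume that $q\le(\log N)/\eps^2$. Let $\lambda=\log N/\log(\eps^{-1}\log N)$. If $\lambda$ is below a large constant, then $\log N=O(\log(1/\eps))$, and both claims follow from the $\Omega(1/\eps^2)$ bound.

Otherwise Lemma~\ref{lem:reduction} applies with $t=\Omega(\lambda)$. After a constant number of repetitions, the simulation solves the corresponding problem over $[t]$ with parameter $2\eps$. By Lemma~\ref{lem:samples}, $q=\Omega(\lambda^{2/3}/\eps^{4/3}+\lambda^{1/2}/\eps^2)$ for \textsc{Equivalence}, and $q=\tilde\Omega(\lambda/\eps^2)$ for distance estimation.
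\end{proof}

\section{Extending the \textsc{Equivalence} test to general alphabets}\label{sec:alphabets}

The remaining results use a test whose cost is nearly linear in the inverse of the squared Hellinger distance.

\begin{lemma}\label{lem:hellinger}
Suppose that we can draw random pairs $(\mu,\tau)$ of distributions over domains of size at most $N$, and have pointed interval access to each drawn pair. For $\rho\le1/2$, we can distinguish the case where always $\mu=\tau$ from the case where $\E[h^2(\mu,\tau)]\ge\rho$, using $\tO((\log\log N)/\rho)$ draws and queries.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:levin}. To draw an object, draw a pair, exchange the names of its two distributions with probability $1/2$, and draw $x\sim\mu$. To obtain a value, toss the coin of $\mathcal P_r$ for $x$ until it does not output $\bot$. The value has mean $\delta(x)$. For each pair, averaging over the exchange and over $x$ gives
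\[
\E[\delta(x)^2]=\frac12\sum_x\frac{(\mu(x)-\tau(x))^2}{\mu(x)+\tau(x)}\ge h^2(\mu,\tau).
\]
So with exact coins and unlimited tosses, the test errs with probability at most $1/20$.

Let $W=\tO(1/\rho)$ be the number of values in the schedule. We stop and reject if the number of tosses would exceed $Q=2160\,rW(1+\ln(20W))$. This cannot harm soundness.

If $\mu=\tau$, then $\nu=\mu$. Let $u=1/(20W)$. By Observation~\ref{obs:quantile}, $\Pr[c(x)\le u]\le u$ and $\E[\min\{1/u,1/c(x)\}]\le1+\ln(1/u)$. Hence with probability at least $19/20$ all drawn elements have $c(x)>u$. By Lemma~\ref{lem:rate}, the expected number of tosses spent on elements with $c(x)>u$ is at most $Q/20$. So the limit is exceeded with probability at most $1/10$.

Finally, simulate the coins by Lemma~\ref{lem:impl}. There are at most $W$ elements, with at most $Q$ tosses each, so this adds $O(WQe^{-r/4})$ to the error. Some $r=O(\log(1/\rho))$ makes this less than $1/10$.
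\end{proof}

\begin{lemma}[Hellinger chain rule \cite{Jay09,FHQR24}]\label{lem:chain}
Let $\mu_{i,z}$ and $\tau_{i,z}$ denote the laws of the $i$th coordinate given the prefix $z_1,\ldots,z_{i-1}$, defined arbitrarily for prefixes of probability zero. For an absolute constant $C$,
\[
h^2(\mu,\tau)\le C\sum_{i=1}^n\E_{z\sim\tau}\big[h^2(\mu_{i,z},\tau_{i,z})\big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:alphabets}]
Following the slice-wise approach of \cite{BC18,AFL24}, draw a uniform $i\in[n]$ and $z\sim\tau$, and take the pair $(\mu_{i,z},\tau_{i,z})$. One query checks that the prefix has positive probability under $\mu$, and we reject if it does not. Under any fixed order on $\Omega_i$, a pointed interval query to either member of the pair is a marginal prefix query.

If $\mu=\tau$, the two members are always equal. If $\dtv(\mu,\tau)>\eps$, their expected squared Hellinger distance is at least $\eps^2/(2Cn)$ by Lemma~\ref{lem:chain}. Apply Lemma~\ref{lem:hellinger}.
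\end{proof}

\section{Upper bound for \textsc{Product}}\label{sec:product}

Examining one coordinate at a time costs a factor of $n$. We avoid it by testing independence across a single random bipartition of the coordinates. The soundness of this step comes from the analysis of the product test for quantum states.

View a unit vector $\psi\in\bigotimes_i\mathbb C^{\Omega_i}$ as a matrix $\psi^S$, with rows indexed by the coordinates in $S$ and columns indexed by the rest. Let $\pi_S(\psi)$ be the sum of the fourth powers of its singular values.

\begin{lemma}[Harrow and Montanaro \cite{HM13}]\label{lem:HM}
There is an absolute constant $\kappa>0$ such that for every unit vector $\psi$ and a uniformly random $S\subseteq[n]$,
\[
1-\E_S[\pi_S(\psi)]\ge\kappa\Big(1-\max_\phi|\langle\psi,\phi\rangle|^2\Big),
\]
where $\phi$ ranges over tensor products of $n$ unit vectors.
\end{lemma}

Below, $T=[n]\setminus S$, and $\mu_S,\mu_T$ are the corresponding marginals of $\mu$.

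\begin{lemma}\label{lem:cut}
If $\mu$ is $\eps$-far from every product distribution, then $\E_S[h^2(\mu,\mu_S\times\mu_T)]\ge\kappa\eps^2/4$.
\end{lemma}
\begin{proof}
Let $\psi=\sqrt\mu$. For every $\phi$ as above, $|\phi|^2$ is a product distribution, so
\[
\eps^2\le\dtv(\mu,|\phi|^2)^2\le1-\langle\psi,|\phi|\rangle^2\le1-|\langle\psi,\phi\rangle|^2.
\]
Write $h_S^2=h^2(\mu,\mu_S\times\mu_T)$. The unit vectors $\sqrt{\mu_S}$ and $\sqrt{\mu_T}$ show that the largest singular value of $\psi^S$ is at least $1-h_S^2$. Hence $\pi_S(\psi)\ge1-4h_S^2$, and Lemma~\ref{lem:HM} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:product}]
Draw a uniform $S\subseteq[n]$ and $z\sim\mu$. Form the pair that consists of $\mu_T$ and the law of $x_T$ given $x_S=z_S$. A pointed interval query to either member is one pointed range query to $\mu$.

If $\mu$ is a product distribution, the two members are always equal. In general, for fixed $S$, their expected squared Hellinger distance is
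\[
1-\sum_z\mu_S(z_S)\sqrt{\frac{\mu(z)}{\mu_S(z_S)}\,\mu_T(z_T)}=h^2(\mu,\mu_S\times\mu_T).
\]
By Lemma~\ref{lem:cut}, we can apply Lemma~\ref{lem:hellinger} with $\rho=\kappa\eps^2/4$.
\end{proof}

\appendix
\section{Explicit algorithms}

\paragraph{One toss for $x$, using pointed intervals.}
\begin{enumerate}
\item Draw a labeled sample $(y,s)$. If $y=x$, return $s$.
\item Find $a<y\le b$ by the two binary searches of Subsection~\ref{sub:impl}.
\item Query $\mu$ on $\{x\}\cup(a,b)$ until $x$ has appeared $r$ times. After any other answer $z$, set $a\gets z$ if $z<y$ and $b\gets z$ otherwise. Return $\bot$ if $16P$ queries do not suffice.
\item Query $\mu$ and $\tau$ on $\{x\}\cup(a,b]$. Return $s$ if the source of $y$ answers $x$ and the other distribution answers a different element. Otherwise return $\bot$.
\end{enumerate}
In the pair model, skip steps 2 and 3 and use $\{y\}$ in place of $(a,b]$.

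\paragraph{Estimating the distance.}
\begin{enumerate}
\item Let $J=\lceil\log_2(128\Lambda/\eps^2)\rceil$.
\item For $j=0,\ldots,J$, repeat $\lceil8000(J+1)\Lambda/(2^j\eps^2)\rceil$ times: draw $x\sim\mu$, make $2^j$ tosses for $x$, and compute $D_j$ as in Subsection~\ref{sub:multi}. Let $\bar D_j$ be the average.
\item Return $1-\sum_j\bar D_j$.
\end{enumerate}

\paragraph{Testing \textsc{Equivalence} using pairs.}
\begin{enumerate}
\item Draw $\mathrm{Poisson}(m)$ labeled samples, and cluster them by $\mu$-mass as in Subsection~\ref{sub:paireq}.
\item Keep the non-singleton clusters among the $L+2$ heaviest.
\item Reject if $Z>CR/24$, if the ratio test rejects, or if any query returned an error. Otherwise accept.
\end{enumerate}

\end{document}
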